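\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\rd}{\partial}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\tp}[1]{{}^{\mathrm{t}}#1}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\Gr}{\mathrm{Gr}}

\begin{document}

\title{Universality of multi-component KP hierarchy\\
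in direct linearization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The infinite matrix formalism of direct linearization rests on
Riccati equations for an infinite matrix $U$. Takasaki showed that
one such system, that of Fu and Nijhoff with negative flows added, is
equivalent to the two-component KP hierarchy. We prove that
compatibility alone forces a relationship of this kind. Any finite
compatible family of infinite matrix Riccati equations with
polynomial right hand sides is either linearizable or birationally
equivalent to flows of KP type on a multi-component Sato Grassmannian,
supplemented by linear equations. No spectral parameter or Cauchy
kernel is assumed. Skew-symmetric and symmetric matrices lead in the
same way to the orthogonal and symplectic Grassmannians. For Cauchy
kernels on algebraic curves of any genus, the linear equations are
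absent and all flows can be treated at once. In particular, the BKP
and CKP systems of Fu and Nijhoff with negative flows are equivalent
to the two-component BKP and CKP hierarchies.
\end{abstract}

\section{Introduction}

Direct linearization goes back to Fokas and Ablowitz \cite{FA81}, who
produced solutions of soliton equations from linear integral
equations. Nijhoff, Quispel and Capel \cite{NQC83} carried the idea
over to lattice equations. In the formulation of Fu and Nijhoff
\cite{FN18}, a Cauchy kernel and a set of plane wave factors determine
a system of Riccati equations for an infinite matrix $U$. Different
choices of these data yield the KP, BKP and CKP hierarchies
\cite{FN18} and systems associated with elliptic curves
\cite{JN14,FN22}.

Takasaki \cite{Takasaki26} recently found the geometric meaning of the
first of these systems, which he calls the $U$-system. His main
theorem says that the $U$-system extended by negative flows is
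equivalent to the two-component KP hierarchy, the entries of $U$ being
affine coordinates of an open cell of the two-component Sato
Grassmannian. He also treated the AKNS and anti-self-dual Yang-Mills
(ASDYM) hierarchies, and he left open whether orthogonal and symplectic
Grassmannians underlie the BKP and CKP systems. Li and Zhang
\cite{LZ26} subsequently obtained a bi-infinite array of coordinates
for the ASDYM hierarchy from a Riemann-Hilbert problem.

These results concern particular equations built from shift matrices.
We consider instead all compatible systems of the form
\beq
  \frac{\rd U}{\rd t_a} = D_a + A_aU - UB_a - U\calO_aU.
  \label{U-eq}
\eeq
The only condition on the constant coefficients is that each entry of
the right hand side be a polynomial in finitely many entries of $U$.
We obtain the following results.

\begin{itemize}
\item[1.]
A compatible system (\ref{U-eq}) with finitely many times has an
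invariant $n\ge 0$, its rank. If $n=0$, it is linearizable. If
$n\ge 1$, a fractional linear transformation splits it into a closed
system of KP type on the $n$-component Sato Grassmannian and linear
equations for the remaining unknowns (Theorem \ref{thm:main}). Here
`KP type' allows non-diagonal generators and one non-isospectral
direction, and neither can be excluded. Commuting semisimple
generators give the standard multi-component KP flows. When $D_a=0$,
a scheme with two independent spectral parameters is always
linearizable.
\item[2.]
For skew-symmetric or symmetric $U$, the same holds with the
Grassmannian of the $n$-component BKP or CKP hierarchy
(Theorem \ref{thm:BC}).
\item[3.]
For a Cauchy kernel of a rank $r$ vector bundle on a curve with $N$
punctures, the entries of $U$ are affine coordinates of a cell of the
$rN$-component Sato Grassmannian, and all flows are KP flows
(Theorem \ref{thm:curve}). Takasaki's theorem is the case of genus
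zero with $r=1$, $N=2$ and the standard kernel.
\item[4.]
The BKP and CKP systems of Fu and Nijhoff with negative flows are
equivalent to the two-component BKP and CKP hierarchies
(Theorem \ref{thm:FN}). This answers Takasaki's question.
\end{itemize}

The closest precedents of the first result deal with the powers of a
single operator. Gekhtman and Kasman \cite{GK06} showed that an
operator with an off-diagonal block of rank one generates KP tau
functions. Dimakis and M\"uller-Hoissen \cite{DMH07} obtained solutions
of the $r\times r$ matrix KP hierarchy from Riccati hierarchies whose
first quadratic coefficient has rank $r$. Balogh, Fonseca and Harnad
\cite{BFH14} used subquotients to pass from KP flows to flows on finite
Grassmannians. In our setting the flows need not be functions of one
operator, and the conclusion is a normal form of the whole system.

The proof minimizes the rank of the quadratic terms over all cells of
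a Grassmannian. This idea is borrowed from Willis's theory of tidy
subgroups of totally disconnected groups \cite{Willis94,Willis04}.
Related invariants of a single linear operator are studied in
\cite{CG16,Castellano18}. We combine the minimization with a lemma of
Flanders \cite{Flanders62} on spaces of matrices of bounded rank. The
third result uses the classical ingredients of the Krichever
construction \cite{SW85,AB93} and Cauchy kernels on Riemann surfaces,
whose role in KP theory is explained in \cite{GO98}.

Section 2 sets up the general systems and their transformations.
Section 3 establishes the normal form, and Section 4 its orthogonal
and symplectic versions. Section 5 deals with algebraic curves and
with the systems of Fu and Nijhoff. Known facts on linearly compact
spaces and on the Sato-Wilson equations are collected in two
appendices. The base field is $\CC$.

\section{General $U$-systems}

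\subsection{Evolution equations and compatibility}

Let $I,J$ be countably infinite sets and $U=(u_{ij})_{i\in I,j\in J}$ a
matrix of holomorphic functions of the times $t_a$. We write
$\rd_a=\rd/\rd t_a$. If there are infinitely many times, only finitely
many are non-zero at any point. We call (\ref{U-eq}) \textit{a
$U$-system} if each row of $A_a$, each column of $B_a$ and the whole
matrix $\calO_a$ have finitely many non-zero entries. The matrix $D_a$
is arbitrary. This is the polynomiality condition stated above. The
system is \textit{compatible} if $\rd_a\rd_bU=\rd_b\rd_aU$ holds
identically in $U$ when both sides are computed by (\ref{U-eq}).

Let $M=\CC^{(J)}$ be the space of finitely supported columns and
$H=\CC^I$ the space of all columns. With the discrete topology on $M$
and the product of discrete topologies on $H$, the sum
\[
  V=M\oplus H
\]
is a locally linearly compact space (see Appendix A). The conditions
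on the coefficients say precisely that
\[
  T_a=\begin{pmatrix}B_a&\calO_a\\ D_a&A_a\end{pmatrix}
\]
is a continuous operator on $V$. We call these operators \textit{the
generators}. With $E$ denoting the unit matrix, put
\[
  \xi=\begin{pmatrix}E\\U\end{pmatrix},\quad
  \eta=\begin{pmatrix}-U&E\end{pmatrix},\quad
  \calB_a=B_a+\calO_aU,\quad \calC_a=A_a-U\calO_a.
\]
The right hand side of (\ref{U-eq}) is $X_a=\eta T_a\xi$, and
(\ref{U-eq}) is equivalent to each of
\beq
  \rd_a\xi=T_a\xi-\xi\calB_a,\qquad
  \rd_a\eta=\calC_a\eta-\eta T_a.
  \label{xi-eq}
\eeq

\begin{prop}\label{prop:compat}
A $U$-system is compatible if and only if all commutators $[T_a,T_b]$
are scalar operators.
\end{prop}

\proof
Differentiating the right hand side of (\ref{U-eq}) gives
$\rd_aX_b=\calC_bX_a-X_a\calB_b$. Differentiating $\eta T_a\xi$ by
(\ref{xi-eq}) gives
$\rd_bX_a=\eta[T_a,T_b]\xi+\calC_bX_a-X_a\calB_b$. Hence
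\[
  \rd_bX_a-\rd_aX_b=\eta[T_a,T_b]\xi=D+AU-UB-U\calO U,
\]
where $B,\calO,D,A$ are the blocks of $[T_a,T_b]$. This vanishes if
the commutator is scalar. Conversely, suppose that it vanishes
identically. Substituting multiples of the matrix units $E_{ij}$ for
$U$, we find $D=0$, $\calO=0$ and $AE_{ij}=E_{ij}B$ for all $i,j$.
Thus $A$ and $B$ are the same scalar.
\qed

\subsection{Cells and fractional linear transformations}

From now on `compact' means linearly compact. \textit{A lattice} is a
compact open subspace. Two lattices have a finite relative dimension
\[
  [L':L]=\dim L'/(L\cap L')-\dim L/(L\cap L'),
\]
and $[L'':L]=[L'':L']+[L':L]$. \textit{The cell} of a lattice $L$ is
the set of subspaces $\Gamma$ with $V=\Gamma\oplus L$. The union of
all cells is the Grassmannian $\Gr(V)$. The entries of $U$ are affine
coordinates of the cell of $H$, the subspace $\Gamma$ being the graph
of $U:M\to H$.

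Let $V=M'\oplus H'$ be a second splitting with a lattice $H'$. The
same generators define a second $U$-system in this splitting. Write
the identity map $M\oplus H\to M'\oplus H'$ as
$\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta
\end{smallmatrix}\right)$. If $\Gamma$ lies in both cells, its two
coordinate matrices are related by \textit{the fractional linear
transformation}
\beq
  U'=(\gamma+\delta U)(\alpha+\beta U)^{-1}.
  \label{FLT}
\eeq

\begin{prop}\label{prop:FLT}
If $[H':H]=0$, then (\ref{FLT}) is defined outside the zero set of a
non-zero polynomial $\Delta$ in finitely many $u_{ij}$. It has an
inverse of the same kind, and it maps solutions of the first
$U$-system to solutions of the second. If $H'=H$, it is an affine
bijection defined everywhere.
\end{prop}

\proof
The map $\eta:V\to H$ is the projection along $\Gamma$. Hence $\Gamma$
is complementary to $H'$ if and only if $\eta|_{H'}$ is bijective.
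Since $\eta$ is the identity on $H\cap H'$, this amounts to
bijectivity of the induced map
\beq
  \bar\eta:H'/(H\cap H')\longrightarrow H/(H\cap H')
  \label{etabar}
\eeq
between spaces of the same finite dimension. Put
$\Delta=\det\bar\eta$. The source of $\bar\eta$ projects injectively
to $M$. Thus $\bar\eta$ runs over all linear maps as $U$ varies, and
$\Delta$ is not the zero polynomial. Inverting $\eta|_{H'}$ only
requires inverting $\bar\eta$, so each entry of $U'$ is a rational
function of finitely many $u_{ij}$. The inverse transformation is
obtained by exchanging the two splittings.

As maps into $V$ we have $\xi'=\xi(\alpha+\beta U)^{-1}$. By
(\ref{xi-eq}), $\rd_a\xi'-T_a\xi'$ takes values in $\Gamma$. Applying
$\eta'$ gives $\rd_aU'=\eta'T_a\xi'$. Finally, if $H'=H$, then
$\beta=0$ and $\alpha,\delta$ are invertible.
\qed

\subsection{KP systems}

Let $F=\CC((z^{-1}))$, $F_+=\CC[z]$ and $F_-=z^{-1}\CC[[z^{-1}]]$. The
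$n$-component Sato Grassmannian is $\Gr^{(n)}=\Gr(F^n)$, and its top
cell is the cell of $F_-^n$. A point of the top cell is the graph of a
map $w:F_+^n\to F_-^n$. Its $n\times n$ blocks $w_{ij}$, $i,j\ge0$, are
defined by $w(z^jv)=\sum_iz^{-i-1}w_{ij}v$ for $v\in\CC^n$.

By \textit{a KP system of size $n$} we mean a compatible $U$-system on
the top cell whose generators have the form
\beq
  T_a=c_a\rd_z+P_a(z),\qquad c_a\in\CC,\quad
  P_a(z)\in\mathfrak{gl}(n,F).
  \label{KP-gen}
\eeq
For example, the generator $z^kG$ with $k\ge1$ and a constant matrix
$G$ gives
\[
  \frac{\rd w_{ij}}{\rd t}
  =Gw_{i+k,j}-w_{i,j+k}G-\sum_{l=0}^{k-1}w_{il}Gw_{k-l-1,j}.
\]
The generators $z^kE_{\alpha\alpha}$, $k\ge1$, $1\le\alpha\le n$,
define the $n$-component KP hierarchy \cite{SS82,Takasaki89,KvdL03}.
If $T_1=z$, a KP system is equivalent to the Sato-Wilson equations
\beq
  \rd_aW=-\left(W\bigl(P_a(\rd_x)-c_ax\bigr)W^{-1}\right)_{<0}W,
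  \quad W=E_n-\sum_{j\ge0}w_{0j}\rd_x^{-j-1},
  \label{SW-eq}
\eeq
where $x=t_1$ (see Appendix B). The term $c_ax$ is the simplest of the
additional symmetries of Orlov and Schulman \cite{OS86}.

Suppose that all $c_a$ vanish and all $P_a$ are diagonal. Let $Q_a$ be
the part of $P_a$ with non-positive powers of $z$. The operator
$\exp(-\sum_at_aQ_a)$ preserves $F_-^n$, hence acts on the top cell by
an affine bijection. It turns the flows of $P_a$ into those of
$P_a-Q_a$, which are finite linear combinations of the $n$-component
KP flows. We refer to it as \textit{the trivial gauge transformation}.

\section{Normal form of general $U$-systems}

In this section the system is compatible and has finitely many times.
Let $\fa$ be the linear span of the generators. By Proposition
\ref{prop:compat}, $[f,g]$ is a scalar for all $f,g\in\fa$. A subspace
is called \textit{invariant} if it is stable under $\fa$.

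\subsection{Minimal lattices}

For a lattice $L$ and $f\in\fa$, let $\calO_f^L:L\to V/L$ be the map
induced by $f$. It is the quadratic coefficient of the flow of $f$ in
the cell of $L$. Put
\[
\begin{aligned}
  d_f(L)&=\operatorname{rank}\calO_f^L=\dim(L+fL)/L,\\
  d(L)&=\max_{f\in\fa}d_f(L),\qquad n=\min_Ld(L).
\end{aligned}
\]
For fixed $L$, the maps $\calO_f^L$ vanish on a common subspace of
finite codimension and take values in a common finite dimensional
space. They thus form a finite matrix depending linearly on $f$. In
particular $d(L)$ is finite, and $d_f(L)=d(L)$ on a dense Zariski open
subset of $\fa$. We call $n$ \textit{the rank} of the $U$-system.

\begin{lemma}\label{lem:convex}
Let $g\in\fa$, and put $L^+=L+gL$ and $L^-=L\cap g^{-1}L$, where
$g^{-1}$ denotes the preimage. Then
\begin{align}
  d_f(L^+)+d_f(L^-)&\le2d_f(L)\quad\text{for all $f\in\fa$},
  \label{convex1}\\
  d(L^+)+d(L^-)&\le2d(L),\label{convex2}\\
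  d_g(L^\pm)&\le d_g(L).\label{convex3}
\end{align}
\end{lemma}

\proof
For any lattice $K$, the operator $g$ induces an isomorphism
$K/K^-\to K^+/K$. Thus
\beq
  [K^+:K]=[K:K^-]=d_g(K).
  \label{two-indices}
\eeq
Applying this to $L$ and to $K=L+fL$, we obtain
\[
  [K^+:L^+]+[K^-:L^-]=2[K:L]=2d_f(L).
\]
Write $fg=gf+c$. Then $fgL\subset gK+L$, so $L^++fL^+\subset K^+$. If
$v\in L^-$, then $fv\in K$ and $gfv=fgv-cv\in K$, so
$L^-+fL^-\subset K^-$. These inclusions prove (\ref{convex1}).
Choosing $f$ generic for both $L^+$ and $L^-$, we get (\ref{convex2}).
Lastly, $g$ induces a surjection $L^+/L\to(L^+)^+/L^+$ and an injection
$L^-/(L^-)^-\to L/L^-$. By (\ref{two-indices}) this gives
(\ref{convex3}).
\qed

\begin{lemma}\label{lem:chain}
There are an element $f\in\fa$ and lattices $L_k$, $k\in\ZZ$, such that
\beq
  L_{k+1}=L_k+fL_k,\qquad \dim L_{k+1}/L_k=d(L_k)=n
  \label{chain}
\eeq
for all $k\in\ZZ$.
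\end{lemma}

\proof
Choose a finite set $\Phi\subset\fa$ on which no non-zero polynomial of
degree at most $n$ vanishes identically. A grid with $n+1$ points in
each coordinate direction will do. Among the lattices with $d(L)=n$,
let $\calL$ be the set of those which minimize
$\sum_{f\in\Phi}d_f(L)$.

Let $L\in\calL$ and $g\in\Phi$. By (\ref{convex2}) and the minimality
of $n$, we have $d(L^\pm)=n$. Summing (\ref{convex1}) over $\Phi$ then
shows that $L^\pm\in\calL$ and that (\ref{convex1}) is an equality for
every $f\in\Phi$. Taking $f=g$ and using (\ref{convex3}), we conclude
that
\beq
  L^\pm\in\calL,\qquad d_g(L^\pm)=d_g(L).
  \label{stable}
\eeq

Fix $L_0\in\calL$. Some $n\times n$ minor of $\calO_f^{L_0}$ is a
non-zero polynomial of degree $n$ in $f$, the empty minor being $1$.
Hence $d_f(L_0)=n$ for some $f\in\Phi$. With this $f$, define
\[
  L_{k+1}=L_k+fL_k,\qquad L_{-k-1}=L_{-k}\cap f^{-1}L_{-k}
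  \qquad(k\ge0).
\]
By (\ref{stable}) with $g=f$, we have $d_f(L_k)=d(L_k)=n$ for all
$k\in\ZZ$. By (\ref{two-indices}), every quotient $L_{k+1}/L_k$ has
dimension $n$. For $k<0$ the subspace $L_k+fL_k$ lies in $L_{k+1}$ and
has dimension $n$ modulo $L_k$, so it equals $L_{k+1}$.
\qed

\subsection{Emergence of spectral parameter}

The chain $L_k$ was built from the single operator $f$. Because $f$
has maximal rank at every member of the chain, it controls all other
generators as well.

\begin{prop}\label{prop:core}
The subspaces $V_1=\bigcap_kL_k$ and $V_2=\bigcup_kL_k$ are invariant.
The first is compact and the second is open. There is a topological
isomorphism $V_2/V_1\simeq F^n$ under which $f$ becomes $z$, and any
$g\in\fa$ with $[g,f]=c$ becomes $c\rd_z+P(z)$ for some
$P(z)\in\mathfrak{gl}(n,F)$.
\end{prop}

\proof
Fix $k$ and $g\in\fa$, and write $\calO_f,\calO_g$ for the maps attached
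to $L_k$. We claim that
$\calO_g(\ker\calO_f)\subset\operatorname{im}\calO_f$. This is
Flanders's lemma, whose proof we recall. Let
$\calO_fv_1,\ldots,\calO_fv_n$ be a basis of the image, and suppose
that $\calO_fv=0$ while $\calO_gv\notin\operatorname{im}\calO_f$. For
small $s\ne0$, the images of $v_1,\ldots,v_n,s^{-1}v$ under
$\calO_f+s\calO_g$ are linearly independent. This contradicts
$d(L_k)=n$.

By (\ref{chain}), $L_{k-1}\subset\ker\calO_f$ and
$\operatorname{im}\calO_f=L_{k+1}/L_k$. The claim therefore gives
\[
  gL_{k-1}\subset L_{k+1}\quad\text{for all $k\in\ZZ$}.
\]
Hence $V_1$ and $V_2$ are invariant. The former is closed in $L_0$ and
the latter contains $L_0$.

The lattices $\bar L_k=L_k/V_1$ of $V_2/V_1$ are complete and have zero
intersection, so they form a base of neighbourhoods of $0$. By
(\ref{chain}), the maps $L_k/L_{k-1}\to L_{k+1}/L_k$ induced by $f$ are
surjective, hence bijective. Successive approximation shows that
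$f:\bar L_k\to\bar L_{k+1}$ is bijective. If $b_1,\ldots,b_n\in\bar L_0$
lift a basis of $L_0/L_{-1}$, then
\beq
  F^n\ni(p_\alpha(z))_{\alpha=1}^n\longmapsto
  \sum_{\alpha=1}^np_\alpha(f)b_\alpha\in V_2/V_1
  \label{core-iso}
\eeq
is well defined and maps $z^k\CC[[z^{-1}]]^n$ bijectively onto
$\bar L_k$. It is thus a topological isomorphism that turns $f$ into
$z$. Finally, $g-c\rd_z$ is continuous and commutes with $z^{\pm1}$.
It is therefore $F$-linear.
\qed

We call $V_2/V_1$ \textit{the core} of the system. Note that
\beq
  \begin{gathered}
  \text{$F^n$ has no non-zero compact subspace stable under $z$,}\\
  \text{and no proper open subspace stable under $z$.}
  \end{gathered}
  \label{rigid}
\eeq
Indeed, the degrees in a compact subspace are bounded above, and an
open subspace contains some $z^{-k}F_-^n$.

\begin{prop}\label{prop:unique}
The core, with the action of $\fa$, is independent of all choices up
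to isomorphism.
\end{prop}

\proof
Let $V_1'\subset V_2'$ come from other choices. By (\ref{rigid}), the
open invariant subspace $V_2\cap V_2'$ maps onto both cores. Again by
(\ref{rigid}), $V_1\cap V_2'\subset V_1'$ and
$V_1'\cap V_2\subset V_1$. Thus both cores are isomorphic to
$(V_2\cap V_2')/(V_1\cap V_1')$.
\qed

\subsection{Reduction to KP system}

We can now translate the structure of the generators into a statement
on the evolution equations.

\begin{theorem}\label{thm:main}
Consider a compatible $U$-system of rank $n$ with finitely many times.
\begin{itemize}
\item[\textup{(i)}]
If $n\ge1$, a linear change of times and a fractional linear
transformation
$U\mapsto\left(\begin{smallmatrix}w&\phi\\ \psi&\chi
\end{smallmatrix}\right)$
as in Proposition \ref{prop:FLT} carry the system to
\beq
\begin{aligned}
  \rd_aw&=D_a^{11}+A_a^{11}w-wB_a^{11}-w\calO_a^{11}w,\\
  \rd_a\phi&=(A_a^{11}-w\calO_a^{11})\phi-\phi B_a^{22}
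     +D_a^{12}-wB_a^{12},\\
  \rd_a\psi&=A_a^{22}\psi-\psi(B_a^{11}+\calO_a^{11}w)
     +D_a^{21}+A_a^{21}w,\\
  \rd_a\chi&=A_a^{22}\chi-\chi B_a^{22}
     +D_a^{22}+A_a^{21}\phi-\psi B_a^{12}-\psi\calO_a^{11}\phi
\end{aligned}
  \label{normal}
\eeq
with constant coefficient blocks. The first line is a KP system of
size $n$ with $T_1=z$, hence equivalent to (\ref{SW-eq}). Given $w$,
the equations for $\phi$ and $\psi$ are linear. Given these, the
equation for $\chi$ is linear. If the generators commute, all $c_a$
vanish.
\item[\textup{(ii)}]
If $n=0$, one can adjoin to $U$ finitely many rows $u$ with
$\rd_au=-u\calB_a$, or finitely many columns $u$ with
$\rd_au=\calC_au$, so that a fractional linear transformation makes the
enlarged system linear.
\end{itemize}
Linear equations are allowed to be inhomogeneous.
\end{theorem}

\proof
(i) Change the times so that $T_1=f$. Let $H'\subset V_2$ be the
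preimage of $F_-^n$. It is a lattice. Replacing $b_1$ by $f^kb_1$ in
(\ref{core-iso}) changes $[H':H]$ by $k$ and preserves the form
(\ref{KP-gen}) of the operators on the core. We can thus arrange that
$[H':H]=0$.

Choose a topological complement of $V_1$ in $V_2$ and identify it with
$F^n$. Choose also a complement $Y$ of $V_2$ in $V$. Then
\[
  V=M'\oplus H',\qquad M'=F_+^n\oplus Y,\qquad H'=F_-^n\oplus V_1.
\]
Since $V_1$ and $V_2$ are invariant, the coefficients in this splitting
have the form
\[
  A_a'=\begin{pmatrix}A_a^{11}&0\\A_a^{21}&A_a^{22}\end{pmatrix},\quad
  B_a'=\begin{pmatrix}B_a^{11}&B_a^{12}\\0&B_a^{22}\end{pmatrix},\quad
  \calO_a'=\begin{pmatrix}\calO_a^{11}&0\\0&0\end{pmatrix}.
\]
Substitution into (\ref{U-eq}) gives (\ref{normal}). The four blocks
with superscript $11$ make up the operator induced by $T_a$ on the
core, which is described by Proposition \ref{prop:core}.

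(ii) There is an invariant lattice $L$. Put $k=[L:H]$, and extend the
generators by zero to $V\oplus\CC^{|k|}$. If $k\ge0$, add $\CC^k$ to
$H$ and keep $L$. If $k<0$, add $\CC^{-k}$ to both $M$ and $L$. This
adjoins the stated rows or columns. In both cases we obtain an
invariant lattice of relative dimension zero. The quadratic terms
vanish in its cell.
\qed

\begin{remark}
The class (\ref{KP-gen}) cannot be narrowed. Any finite set of such
operators with scalar commutators and $T_1=z$ defines a compatible
$U$-system, whose core is $F^n$ itself by (\ref{rigid}). The pairs
$(z,\rd_z)$ and $(z,z^2E_{12})$ show that non-isospectral and
non-semisimple generators do occur.
\end{remark}

\begin{remark}
For an infinite hierarchy, the theorem applies to every finite set of
flows. Suppose that $V_1=0$ and $V_2=V$ for one such set. The last
step in the proof of Proposition \ref{prop:core} then applies to every
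other generator. The whole hierarchy becomes a KP system, without the
blocks $\phi,\psi,\chi$.
\end{remark}

\subsection{Standard flows and spectral curve}

The rank can exceed the number of components in the usual sense. For
instance, the first $m$ flows of the scalar KP hierarchy have rank
$m$. One recovers the usual number from the description of
semisimple commutative subalgebras of loop algebras by fractional
powers of $z$ (cf.\ \cite{AB93}).

\begin{cor}
Suppose that $n\ge1$, that the generators commute, and that the
matrices $P_a(z)$ are semisimple. Then (\ref{normal}) can be achieved
with $w$ in the top cell of $\Gr^{(s)}$ for some $s\le n$ and with
diagonal generators. Up to the trivial gauge transformation, the flows
of $w$ are linear combinations of the $s$-component KP flows.
\end{cor}

\proof
The $F$-algebra generated by the $P_a$ is a product of finite field
extensions of $F$. By Puiseux's theorem each of them is
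$\CC((\zeta^{-1}))$, where $\zeta$ is a root of $z$. The core is thus a
direct sum of $s$ such fields, and $T_a$ acts on each by a scalar
Laurent series. Use this identification with $F^s$ in the proof of
Theorem \ref{thm:main}(i).
\qed

The systems that arise from integral equations have $D_a=0$ and
commuting $B_a$. For them we have an analogue of the theorems of
Burchnall-Chaundy and of Liv\v{s}ic on commuting operators (see
\cite{LKMV95}).

\begin{cor}
Suppose that all $D_a$ vanish and that the $B_a$ commute.
\begin{itemize}
\item[\textup{(i)}]
If $n\ge1$, the $P_a(z)$ in Theorem \ref{thm:main} can be chosen to be
Laurent polynomials. Their joint spectrum is thus an algebraic curve.
\item[\textup{(ii)}]
If there are $a,b$ such that $p(B_a,B_b)$ is injective on $M$ for every
non-zero polynomial $p$ in two variables, then $n=0$.
\end{itemize}
\end{cor}

\proof
The subspace $M$ is invariant, and the scalars $[T_a,T_b]$ vanish on
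it. Hence the generators commute. Assume $n\ge1$, and let $\bar M$ be
the image of $M\cap V_2$ in $F^n$. Since $M\cap L_0$ and $V/(M+L_0)$
are finite dimensional, so are $\bar M\cap\bar L_0$ and
$F^n/(\bar M+\bar L_0)$.

Let $\ell_k\subset\CC^n$ be the space of coefficients of $z^k$ in the
elements of $\bar M$ of degree at most $k$. These spaces increase with
$k$ because $z\bar M\subset\bar M$. They vanish for $k\ll0$ and equal
$\CC^n$ for $k\gg0$. For each $k$, lift a basis of $\ell_k/\ell_{k-1}$
to elements of $\bar M$ of degree $k$. The resulting $n$ elements have
independent leading coefficients, so they form an $F$-basis of $F^n$.
By induction on the degree they generate $\bar M$ over $\CC[z]$. In
this basis the $P_a$ are polynomials. The rescaling that makes
$[H':H]=0$ turns them into Laurent polynomials. This proves (i).

As $M\cap V_1$ is finite dimensional, $M\cap V_2$ is a non-zero finitely
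generated $\CC[f]$-module. The restrictions of $B_a,B_b$ to it are
integral over $\CC[f]$, hence satisfy a non-trivial polynomial
relation. This proves (ii).
\qed

\section{Orthogonal and symplectic Grassmannians}

\subsection{Skew-symmetric and symmetric $U$-matrices}

Let $I=J$ and $\epsilon=\pm1$. The constraint
\beq
  \tp{U}=-\epsilon U
  \label{sym}
\eeq
is preserved by (\ref{U-eq}) if
\beq
  B_a=-\tp{A_a},\qquad \tp{D_a}=-\epsilon D_a,\qquad
  \tp{\calO_a}=-\epsilon\calO_a.
  \label{sym-coeff}
\eeq
Equip $V$ with the bilinear form
\beq
  \langle(m,h),(m',h')\rangle=\tp{m}\,h'+\epsilon\,\tp{h}\,m'.
  \label{form}
\eeq
It is symmetric for $\epsilon=1$ and symplectic for $\epsilon=-1$. The
constraint (\ref{sym}) says that the graph of $U$ is isotropic, and
(\ref{sym-coeff}) says that the generators are skew-adjoint. A
skew-adjoint scalar is zero, so compatible generators commute.

The model spaces $\calV_n^\epsilon=\calV_+\oplus\calV_-$ are as
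follows, $[z^k]$ denoting the coefficient of $z^k$.
\begin{itemize}
\item
For $\epsilon=-1$, the space is $F^n$ with the form
$[z^{-1}]\,\tp{v}(-z)v'(z)$, and $\calV_\pm=F_\pm^n$.
\item
For $\epsilon=1$, the space is the orthogonal sum of $F^n$, with the
form $[z^0]\,\tp{v}(-z)v'(z)$, and $\CC^\nu$, with the standard form.
Here $\nu\in\{0,1\}$ and $n+\nu$ is even. We split the space
$\CC^n\oplus\CC^\nu$ of constant vectors into maximal isotropic
subspaces $Z_\pm$, and put $\calV_+=zF_+^n\oplus Z_+$ and
$\calV_-=F_-^n\oplus Z_-$.
\end{itemize}
The isotropic complements of $\calV_-$ form the top cell of the
orthogonal ($\epsilon=1$) or symplectic ($\epsilon=-1$) Grassmannian.
Any $P(z)\in\mathfrak{gl}(n,F)$ with
\beq
  \tp{P}(-z)=-P(z),
  \label{twisted}
\eeq
extended by zero to $\CC^\nu$, generates a flow on it. The generators
$z^kE_{\alpha\alpha}$ with odd $k\ge1$ define the $n$-component BKP and
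CKP hierarchies, respectively (see \cite{DJKM81,KvdL98,CM18}).

\subsection{Normal form with bilinear form}

Consider a compatible system with finitely many times that satisfies
(\ref{sym-coeff}) and has rank $n\ge1$. The orthogonal complement of
an invariant subspace is again invariant.

\begin{prop}\label{prop:iso-core}
There are a compact invariant isotropic subspace $V_0$ and an isometry
$V_0^\perp/V_0\simeq\calV_n^\epsilon$ under which $f$ becomes $z$ and
every generator becomes a matrix $P_a(z)$ satisfying (\ref{twisted}).
\end{prop}

\proof
\textit{Step 1.} Take $V_1,V_2$ from Proposition \ref{prop:core}. The
subspace $V_2^\perp$ is compact, so $V_2^\perp\cap V_2\subset V_1$ by
(\ref{rigid}). Adding $V_2^\perp$ to both $V_1$ and $V_2$ therefore
leaves the quotient unchanged. After this replacement,
$V_0:=V_2^\perp$ lies in $V_1$.

The space $V_1^\perp/V_0$ is dual to $V_2/V_1$. It is thus isomorphic
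to $F^n$, with $f$ acting as $-z$. By (\ref{rigid}),
$V_1\cap V_1^\perp=V_0$. Since $V_1$ is compact and $V_1^\perp$ is
open, $Z=V_1/V_0$ is a finite dimensional non-degenerate invariant
subspace of $V_0^\perp/V_0=V_2/V_0$. We obtain an invariant orthogonal
decomposition
\[
  V_0^\perp/V_0=Z\oplus Z^\perp,\qquad Z^\perp\simeq V_2/V_1\simeq F^n.
\]

\textit{Step 2.} If $\dim Z\ge2$, the generators have a common isotropic
eigenvector in $Z$. To see this, take any common eigenvector $v$. If
it is not isotropic, its eigenvalues vanish by skew-adjointness, and
$Z\cap v^\perp$ contains another common eigenvector $v'$. If $v'$ is
not isotropic either, its eigenvalues also vanish, and some non-zero
combination of $v,v'$ is isotropic.

Enlarging $V_0$ by such a vector lowers $\dim Z$ by two and does not
change the summand $F^n$. We may thus assume that $\dim Z\le1$. The
generators then vanish on $Z$, and $Z=0$ if $\epsilon=-1$.

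\textit{Step 3.} Write $\epsilon=(-1)^\kappa$ with $\kappa\in\{0,1\}$.
For $v,v'\in F^n$ put
\[
  h(v,v')=\sum_{k\in\ZZ}\langle v,z^{-k-\kappa}v'\rangle z^k.
\]
This lies in $F$ by continuity, and
$\langle v,v'\rangle=[z^{-\kappa}]h(v,v')$. Since $z$ is skew-adjoint,
\[
  h(v,zv')=zh(v,v'),\qquad h(v',v)(z)=h(v,v')(-z).
\]
By continuity again, $h$ is a non-degenerate Hermitian form on $F^n$
for the involution $z\mapsto-z$. It has an orthogonal basis, and its
diagonal entries are non-zero even series. Such a series is
$cz^{2k}q(z)^2$ with an even series $q=1+O(z^{-2})$. It equals
$p(-z)p(z)$ for $p=\sqrt{(-1)^kc}\,z^kq$. Hence $h$ has an orthonormal
basis. In this basis the form on $F^n$ is that of the model, and
skew-adjointness of $P_a$ reads (\ref{twisted}).

\textit{Step 4.} Let $\epsilon=1$, and let $K\subset V_0^\perp$ be the
preimage of $F_-^n$. It is an isotropic lattice with
$K^\perp/K\simeq\CC^n\oplus Z$. Since $H^\perp=H$,
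\[
  n+\dim Z=[K^\perp:H^\perp]+[H:K]=2[H:K].
\]
Therefore $\dim Z=\nu$.
\qed

\begin{theorem}\label{thm:BC}
Let a compatible $U$-system with finitely many times satisfy
(\ref{sym-coeff}) and have rank $n\ge1$. Then it can be brought to the
form (\ref{normal}) by a linear change of times and a fractional
linear transformation that preserves (\ref{sym}) and is defined for
generic $U$ satisfying (\ref{sym}). The block $w$ ranges over the top
cell of the orthogonal or symplectic Grassmannian of
$\calV_n^\epsilon$. Its generators are commuting matrices $P_a(z)$
satisfying (\ref{twisted}), with $P_1=z$.
\end{theorem}

\proof
Let $Y_0$ be a complement of $V_0^\perp$ in $V$. The form identifies
$V_0$ with the full dual of $Y_0$. Define $\lambda:Y_0\to V_0$ by
$\langle y',\lambda y\rangle=\langle y',y\rangle$ for $y,y'\in Y_0$.
Then $Y=\{y-\frac12\lambda y\mid y\in Y_0\}$ is an isotropic complement
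of $V_0^\perp$, and $V_0^\perp\cap Y^\perp$ maps isometrically onto
$\calV_n^\epsilon$. We obtain a splitting of $V$ into the isotropic
subspaces
\[
  M'=\calV_+\oplus Y,\qquad H'=\calV_-\oplus V_0.
\]
In dual coordinates on $M'$ and $H'$ the form is again (\ref{form}), so
(\ref{FLT}) preserves (\ref{sym}). The equations (\ref{normal}) follow
as before from the invariance of $V_0$ and $V_0^\perp$.

It remains to show that $\Delta$ does not vanish identically under
(\ref{sym}). Both $H$ and $H'$ equal their orthogonal complements, so
the two spaces in (\ref{etabar}) are dual to each other. In particular
$[H':H]=0$. The map $\bar\eta$ corresponds to the bilinear form
\[
  \bigl((m,h),(m',h')\bigr)\longmapsto\tp{m}\,h'-\tp{m}\,Um'
\]
on $H'/(H\cap H')$. Since $H'$ is isotropic, this runs over all
symmetric forms if $\epsilon=-1$, and over all skew-symmetric forms if
$\epsilon=1$. In the first case we are done. In the second case we
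need $\dim H'/(H\cap H')$ to be even. As $n+\nu\ge2$, the maximal
isotropic subspaces of $\CC^n\oplus\CC^\nu$ fall into two families.
Moving $Z_-$ to the other family reverses this parity, so one of the
two choices works.
\qed

\section{Cauchy kernels on algebraic curves}

\subsection{$U$-system of punctured curve}

Let $\bar X$ be a compact Riemann surface, possibly disconnected. Let
$X$ be the affine curve obtained by removing points $p_1,\ldots,p_N$,
at least one from each component. For an algebraic vector bundle
$\calE$ of rank $r$ on $X$, choose bases $\{e_j\}_{j\in J}$ and
$\{e_i'\}_{i\in I}$ of the spaces of algebraic sections
\[
  M=H^0(X,\calE),\qquad M^\vee=H^0(X,\calE^*\otimes\calK),
\]
where $\calK$ is the canonical bundle. \textit{A Cauchy kernel} is a
rational section $\Omega(p,q)$ of $\calE\boxtimes(\calE^*\otimes\calK)$
on $X\times X$ whose only singularity is a simple pole on the diagonal,
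with residue the identity at $q=p$. Such kernels exist because
$X\times X$ is affine.

For a regular function $f$ on $X$, put $D_f=0$ and define
$A_f,B_f,\calO_f$ by the finite expansions
\beq
\begin{gathered}
  fe_i'=\sum_l(A_f)_{il}e_l',\qquad fe_j=\sum_le_l(B_f)_{lj},\\
  \bigl(f(q)-f(p)\bigr)\Omega(p,q)
  =\sum_{j,i}e_j(p)(\calO_f)_{ji}e_i'(q).
\end{gathered}
  \label{curve-coeff}
\eeq
Letting $f$ run over a basis of the regular functions, we obtain a
$U$-system with infinitely many times.

Let $\hat V$ be the direct sum of the spaces of formal Laurent sections
of $\calE$ at the punctures. Local coordinates $z^{-1}$ and local
frames identify it with $F^{rN}$. Write $\Res$ for minus the sum of
the residues at the punctures, and define
\[
  (\Pi v)(p)=\Res_q\Omega(p,q)v(q),\qquad h_i(v)=\Res e_i'v
  \qquad(v\in\hat V).
\]

\begin{prop}\label{prop:Theta}
The map $\Theta:v\mapsto(\Pi v,(h_i(v))_{i\in I})$ is a topological
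isomorphism $\hat V\to M\oplus\CC^I$. It turns multiplication by $f$
into the generator $T_f$.
\end{prop}

\proof
Choose a regular function $f_0$ with a pole at every puncture. Divide
the last equation of (\ref{curve-coeff}) for $f_0$ by $f_0(q)-f_0(p)$
and expand in $f_0(q)^{-1}$. This shows that $\Omega(p,q)$, for $q$ near
a puncture, is a Laurent series with coefficients in $M$. Hence
$\Pi:\hat V\to M$ is well defined and continuous. By the residue
theorem, $\Pi v=v$ for $v\in M$.

Let $\bar\calE$ be an extension of $\calE$ to $\bar X$, and
$L\subset\hat V$ the lattice of its regular formal sections. Then
\beq
  M\cap L=H^0(\bar X,\bar\calE),\qquad
  \hat V/(M+L)=H^1(\bar X,\bar\calE).
  \label{cohomology}
\eeq
The first equality shows that $M$ is discrete. By Serre duality, the
residue pairing identifies the second space with the dual of
$H^0(\bar X,\bar\calE^*\otimes\calK)$. As $L$ shrinks, these spaces of
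sections exhaust $M^\vee$. In the limit, the functionals $h_i$ give a
topological isomorphism $\hat V/M\simeq\CC^I$. Thus $\Theta$ is an
isomorphism. Finally, (\ref{curve-coeff}) gives
\[
  h_i(fv)=\sum_l(A_f)_{il}h_l(v),\qquad
  \Pi(fv)=f\,\Pi v+\sum_{j,i}e_j(\calO_f)_{ji}h_i(v).
\]
These two formulas express that $\Theta f=T_f\Theta$.
\qed

\begin{theorem}\label{thm:curve}
The $U$-system (\ref{curve-coeff}) is compatible. The entries of $U$
are affine coordinates of the cell of $\ker\Pi$ in $\Gr^{(rN)}$. Up to
the trivial gauge transformation, the flow of $f$ is the combination of
$rN$-component KP flows given by the polar parts of $f$. For $r=1$,
these combinations form a subspace of codimension
$\dim H^0(\bar X,\calK)$ among all $N$-component KP flows.

Suppose further that $\calE$ has an extension $\bar\calE$ with
$H^0=H^1=0$ and that $\Omega$ is its Szeg\H{o} kernel, that is, $\Omega$
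is regular on $\bar X\times\bar X$ off the diagonal. Then, in suitable
frames, the cell is the top cell and $U\mapsto w$ is an affine
bijection.
\end{theorem}

\proof
Multiplication by $f$ on $F^{rN}$ is diagonal, so the first three
assertions follow from Propositions \ref{prop:compat} and
\ref{prop:Theta}. The fourth is (\ref{cohomology}) for the trivial line
bundle, together with Serre duality. For the Szeg\H{o} kernel, $\Pi$
vanishes on the lattice $L$ of regular sections of $\bar\calE$. Since
$\hat V=M\oplus L$ by (\ref{cohomology}), we have $\ker\Pi=L$. Choose
frames in which $L=F_-^{rN}$, and apply Proposition \ref{prop:FLT}.
\qed

\subsection{Rational and elliptic examples}

Let $X=\CC^\times$ with the trivial line bundle, and take
\[
  e_j=z^j,\qquad e_i'=z^idz,\qquad
  \Omega(p,q)=\frac{dz(q)}{z(q)-z(p)}.
\]
For $f=z^k$, $k\ne0$, we get $A_f=\Lambda^k$ and $B_f=\Lambda^{-k}$,
where $\Lambda=\sum_iE_{i,i+1}$, and $\calO_f$ is the matrix $\calO_k$
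of \cite{Takasaki26}. This is Takasaki's extended $U$-system, and
$\Omega$ is the Szeg\H{o} kernel of the sheaf of functions vanishing at
$\infty$. Theorem \ref{thm:curve} thus contains his main theorem.

Here $\hat V=\CC((z^{-1}))\oplus\CC((z))$. If only positive flows are
kept, one can take $V_1=0\oplus\CC[[z]]$ and
$V_2=\CC((z^{-1}))\oplus\CC[[z]]$. The block $w$ of (\ref{normal}) is
then the quarter $i,j\ge0$ of $U$, and the other three quarters are
$\phi,\psi,\chi$. The disjoint union of $r$ copies of $\CC^\times$
gives the unconstrained $r$-component $U$-system with flows of both
signs. It is equivalent to the $2r$-component KP hierarchy.

Next let $X$ be the elliptic curve $k^2=K+3e+g/K$ with constants
$g\ne0$, $9e^2\ne4g$, and take
\[
  \Omega(p,q)=\frac{k(q)+k(p)}{K(q)-K(p)}\,\frac{dK(q)}{2k(q)}.
\]
With $k'=-k(p)$, the first factor is the kernel of Jennings and Nijhoff
\cite{JN14}, and their positive continuous flows correspond to $f=k^j$.
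There are two punctures, and $k^{-1}$ is a local coordinate at both.
These flows are therefore generated by $\diag(z^j,z^j)$ on $\Gr^{(2)}$.
The moduli $e,g$ enter them only through the choice of coordinates on
the Grassmannian.

\subsection{BKP and CKP systems of Fu and Nijhoff}

These systems \cite[Sections 3.2 and 3.3]{FN18} read
\beq
  \frac{\rd U}{\rd t_k}=\Lambda^kU+U\Lambda^{-k}-U\calO_k^\epsilon U,
  \qquad \tp{U}=-\epsilon U,\qquad k\ \text{odd},
  \label{FN-eq}
\eeq
where $I=J=\ZZ$ and
\[
  \sum_{j,i}y^j(\calO_k^\epsilon)_{ji}z^i=\frac{z^k+y^k}{z+y}\times
  \begin{cases}
  (z-y)/2&(\epsilon=1,\ \text{BKP}),\\
  1&(\epsilon=-1,\ \text{CKP}).
  \end{cases}
\]
Fu and Nijhoff take $k>0$. The same formulas define negative flows,
because the right hand side is a Laurent polynomial for every odd $k$.

\begin{theorem}\label{thm:FN}
The system (\ref{FN-eq}) with all odd $k\in\ZZ$ is equivalent to the
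two-component BKP hierarchy if $\epsilon=1$, and to the two-component
CKP hierarchy if $\epsilon=-1$. The equivalence is an affine bijection
from the matrices satisfying (\ref{sym}) onto the top cell of the
orthogonal or symplectic Grassmannian of $\calV_2^\epsilon$, followed
by the trivial gauge transformation.
\end{theorem}

\proof
On $X=\CC^\times$ put $\theta=dz/z$ for $\epsilon=1$ and $\theta=dz$ for
$\epsilon=-1$. Take $e_j=(-z)^j$ and $e_i'=z^i\theta$. Writing
$\zeta=z(p)$ and $z=z(q)$, take the Cauchy kernels
\[
  \Omega=\frac{z+\zeta}{2(z-\zeta)}\frac{dz}{z}
  =\frac{dz}{z-\zeta}-\frac{dz}{2z}\quad(\epsilon=1),\qquad
  \Omega=\frac{dz}{z-\zeta}\quad(\epsilon=-1).
\]
For $f=z^k$ with odd $k$, and with $y=-\zeta$, the coefficients
(\ref{curve-coeff}) are those of (\ref{FN-eq}).

Write $v=(v_\infty,v_0)\in\CC((z^{-1}))\oplus\CC((z))$. Expanding the
kernels at $\infty$ and $0$ gives
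\[
  \Pi v=
  \begin{cases}
  (v_\infty)_{>0}+(v_0)_{<0}+\frac12[z^0]v_\infty+\frac12[z^0]v_0
    &(\epsilon=1),\\
  (v_\infty)_{\ge0}+(v_0)_{<0}&(\epsilon=-1),
  \end{cases}
\]
where the subscripts select powers of $z$. Equip $\hat V$ with the form
$\langle v,v'\rangle=\Res v(-z)v'(z)\theta$. The map
\[
  v\longmapsto
  \begin{cases}
  \bigl(v_\infty(z),\sqrt{-1}\,v_0(z^{-1})\bigr)&(\epsilon=1),\\
  \bigl(v_\infty(z),z^{-1}v_0(z^{-1})\bigr)&(\epsilon=-1)
  \end{cases}
\]
is an isometry onto $\calV_2^\epsilon$. It sends $\ker\Pi$ to
$\calV_-$, with $Z_-=\CC(1,-\sqrt{-1})$ when $\epsilon=1$. In particular
$\ker\Pi$ is isotropic. The subspace $M$ is isotropic by the residue
theorem, and $\langle e_i,v\rangle=h_i(v)$. Hence $\Theta$ carries this
form to (\ref{form}). The matrices satisfying (\ref{sym}) therefore
correspond exactly to the isotropic complements of $\calV_-$, and the
correspondence is affine by Proposition \ref{prop:FLT}.

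The generator of $t_k$ becomes $\diag(z^k,z^{-k})$. The trivial gauge
transformation is an isometry that preserves $\calV_-$. For odd $k>0$
it reduces the generators of $t_k$ and $t_{-k}$ to $z^kE_{11}$ and
$z^kE_{22}$.
\qed

\section{Conclusion}

The appearance of the two-component KP hierarchy in Takasaki's work is
an instance of a general fact. In any finite compatible family of
polynomial matrix Riccati equations, the nonlinearity that cannot be
removed is carried by a canonical subquotient $\CC((z^{-1}))^n$. The
spectral parameter $z$ is one of the generators, acting on this
subquotient. A symmetry of $U$ equips it, up to one zero mode, with
the bilinear form of the BKP or CKP hierarchy. Changing the Cauchy
kernel or the curve can produce new coordinates and new special
solutions, but the nonlinear flows remain of KP type.

Two questions are not settled here. The transformations of Theorems
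\ref{thm:main} and \ref{thm:BC} may depend on the finite set of flows
under consideration. We have no simultaneous normal form for an
arbitrary infinite hierarchy, in which the number of components may
grow without bound. Also, the ASDYM $U$-system of \cite{Takasaki26}
contains derivatives in its nonlinear term, so it is not of the form
(\ref{U-eq}). It would be interesting to know whether such systems
admit a similar classification.

\appendix

\section{Locally linearly compact spaces}

We use the following standard facts; see \cite[Chapter II]{Lefschetz42}
and \cite{CG16}. The field $\CC$ carries the discrete topology. A
topological vector space is linearly compact if it is a product of
copies of $\CC$. It is locally linearly compact if it has an open
linearly compact subspace. As in the text, we omit the word `linearly'.

\begin{itemize}
\item[1.]
Compact subspaces are closed and complete. Closed subspaces,
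continuous images and finite sums of compact subspaces are compact. A
compact discrete space is finite dimensional. Consequently two
lattices have finite relative dimension, and $L+gL$ and
$L\cap g^{-1}L$ are lattices for any lattice $L$ and continuous $g$.
\item[2.]
Closed subspaces of a locally compact space, and quotients by them, are
locally compact. Every closed subspace has a topological complement.
\item[3.]
A decreasing sequence of lattices with zero intersection is a base of
neighbourhoods of $0$.
\item[4.]
Let a symmetric or symplectic form identify $V$ with its continuous
dual, as (\ref{form}) does. Then $S\mapsto S^\perp$ is an
inclusion-reversing involution on closed subspaces that exchanges
compact and open ones. For closed $S_1\subset S_2$, the space
$S_1^\perp/S_2^\perp$ is the dual of $S_2/S_1$.
\end{itemize}

\section{KP systems and Sato-Wilson equations}

We verify the equivalence stated in Section 2.3 by the $\calD$-module
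argument of Sato and Takasaki \cite{Takasaki89}, with the term
$c_a\rd_z$ included. The $i$-th block row of $\eta$ is the functional
$v\mapsto[z^{-1}]W_i(z)v(z)$, where
\[
  W_i(z)=E_nz^i-\sum_{j\ge0}w_{ij}z^{-j-1}.
\]
The equation $\rd_aw=\eta T_a\xi$ can be written as
$(\rd_a\eta+\eta T_a)\xi=0$. It thus says that each
$\rd_aW_i(z)+W_i(z)P_a(z)-c_a\rd_zW_i(z)$ is a finite left linear
combination of the $W_l(z)$, with matrix-valued functions of the times
as coefficients.

Replace $z$ by $\rd_x$, placed on the right, and let $\calM$ be the left
span of the resulting pseudo-differential operators $W_l$. The series
$\rd_zW_i(z)$ corresponds to $W_ix-xW_i$. The equations therefore
become
\beq
  \rd_aW_i+W_i\bigl(P_a(\rd_x)-c_ax\bigr)\in\calM\qquad(i\ge0).
  \label{module}
\eeq
For $a=1$ this means $\rd_x\circ W_i\in\calM$ for all $i$. Equivalently,
$\calM=\calD W$, where $W=W_0$ and $\calD$ is the ring of matrix
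differential operators. This in turn is equivalent to
$W_i=(\rd_x^iW^{-1})_{\ge0}W$. Thus the $t_1$-equation expresses all
$w_{ij}$ through $W$ and imposes no condition on $W$.

Once $\calM=\calD W$, the Leibniz rule reduces (\ref{module}) to the
case $i=0$. This case says that
$\rd_aW\cdot W^{-1}+W(P_a(\rd_x)-c_ax)W^{-1}$ is a differential
operator. Since the first term has negative order, this is
(\ref{SW-eq}).

\begin{thebibliography}{99}

\bibitem{AB93}
M.~R. Adams and M.~J. Bergvelt, The Krichever map, vector bundles over
algebraic curves, and Heisenberg algebras, Comm. Math. Phys.
\textbf{154} (1993), 265--305.

\bibitem{BFH14}
F. Balogh, T. Fonseca and J. Harnad, Finite dimensional KP
$\tau$-functions I. Finite Grassmannians, arXiv:1403.5835.

\bibitem{Castellano18}
I. Castellano, The corank of a flow over the category of linearly
compact vector spaces, arXiv:1803.04018.

\bibitem{CG16}
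I. Castellano and A. Giordano Bruno, Algebraic entropy in locally
linearly compact vector spaces, arXiv:1612.01899.

\bibitem{CM18}
J. Cheng and T. Milanov, The 2-component BKP Grassmanian and simple
singularities of type D, arXiv:1804.07417.

\bibitem{DJKM81}
E. Date, M. Jimbo, M. Kashiwara and T. Miwa, KP hierarchies of
orthogonal and symplectic type, J. Phys. Soc. Japan \textbf{50} (1981),
3813--3818.

\bibitem{DMH07}
A. Dimakis and F. M\"uller-Hoissen, Weakly nonassociative algebras,
Riccati and KP hierarchies, arXiv:nlin/0701010.

\bibitem{Flanders62}
H. Flanders, On spaces of linear transformations with bounded rank,
J. London Math. Soc. \textbf{37} (1962), 10--16.

\bibitem{FA81}
A.~S. Fokas and M.~J. Ablowitz, Linearization of the Korteweg-de Vries
and Painlev\'e II equations, Phys. Rev. Lett. \textbf{47} (1981),
1096--1100.

\bibitem{FN18}
W. Fu and F.~W. Nijhoff, Linear integral equations, infinite matrices,
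and soliton hierarchies, J. Math. Phys. \textbf{59} (2018), 071101,
arXiv:1703.08137.

\bibitem{FN22}
W. Fu and F.~W. Nijhoff, On a coupled Kadomtsev-Petviashvili system
associated with an elliptic curve, arXiv:2202.07588.

\bibitem{GK06}
M. Gekhtman and A. Kasman, On KP generators and the geometry of the
HBDE, arXiv:math-ph/0502012.

\bibitem{GO98}
P.~G. Grinevich and A.~Yu. Orlov, Flag spaces in KP theory and Virasoro
action on $\det D_j$ and Segal-Wilson $\tau$-function,
arXiv:math-ph/9804019.

\bibitem{JN14}
P. Jennings and F.~W. Nijhoff, On an elliptic extension of the
Kadomtsev-Petviashvili equation, arXiv:1308.1035.

\bibitem{KvdL98}
V.~G. Kac and J.~W. van de Leur, The geometry of spinors and the
multicomponent BKP and DKP hierarchies, arXiv:solv-int/9706006.

\bibitem{KvdL03}
V.~G. Kac and J.~W. van de Leur, The $n$-component KP hierarchy and
representation theory, J. Math. Phys. \textbf{44} (2003), 3245--3293.

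\bibitem{Lefschetz42}
S. Lefschetz, \textit{Algebraic Topology}, American Mathematical
Society, 1942.

\bibitem{LZ26}
S. Li and D.-J. Zhang, Sato-theoretic construction of the
anti-self-dual Yang-Mills hierarchy and the Ward conjecture,
arXiv:2608.25647.

\bibitem{LKMV95}
M.~S. Liv\v{s}ic, N. Kravitsky, A.~S. Markus and V. Vinnikov,
\textit{Theory of Commuting Nonselfadjoint Operators}, Kluwer, 1995.

\bibitem{NQC83}
F.~W. Nijhoff, G.~R.~W. Quispel and H.~W. Capel, Direct linearization
of nonlinear difference-difference equations, Phys. Lett. A
\textbf{97} (1983), 125--128.

\bibitem{OS86}
A.~Yu. Orlov and E.~I. Schulman, Additional symmetries for integrable
equations and conformal algebra representation, Lett. Math. Phys.
\textbf{12} (1986), 171--179.

\bibitem{SS82}
M. Sato and Y. Sato, Soliton equations as dynamical systems on infinite
dimensional Grassmann manifold, Lecture Notes in Num. Appl. Anal.
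\textbf{5} (1982), 259--271.

\bibitem{SW85}
G. Segal and G. Wilson, Loop groups and equations of KdV type, Publ.
Math. IHES \textbf{61} (1985), 5--65.

\bibitem{Takasaki89}
K. Takasaki, Geometry of universal Grassmann manifold from algebraic
point of view, Rev. Math. Phys. \textbf{1} (1989), 1--46.

\bibitem{Takasaki26}
K. Takasaki, Direct linearization, Cauchy matrix and Sato Grassmannian,
arXiv:2608.24538.

\bibitem{Willis94}
G.~A. Willis, The structure of totally disconnected, locally compact
groups, Math. Ann. \textbf{300} (1994), 341--363.

\bibitem{Willis04}
G.~A. Willis, Tidy subgroups for commuting automorphisms of totally
disconnected groups: an analogue of simultaneous triangularisation of
matrices, New York J. Math. \textbf{10} (2004), 1--35.

\end{thebibliography}

\end{document}
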